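\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\CONGEST}{\textsf{CONGEST}}

\title{Perfect distributed sampling in logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

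\begin{document}
\maketitle

\begin{abstract}
We show that an $n$-node network can sample exactly from the hardcore model in $O(\log n)$ rounds throughout the interior of the uniqueness regime. This matches the known lower bound. The sampler uses private randomness and $O(\log n)$-bit messages, never fails, and never retracts an output. Its running time does not depend on the maximum degree $\Delta$. The best previous bound in this regime was $O(\log^3 n)$ rounds, with unbounded messages and a positive probability of failure.

The result holds for every spin system with Lipschitz update rules and an optimal modified log-Sobolev inequality. This includes the Ising model, and colorings with $(1+\delta)\Delta$ colors for large $\Delta$. The proof combines a reduction from perfect to pointwise approximate distributed sampling, which has essentially no overhead, with a degree-free bound on uniform mixing times.

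The reduction also shows that a $t$-round \LOCAL{} algorithm whose locally certifiable failures have probability $n^{-C}$, for a large constant $C$, can be simulated with zero error in $O(t\log n)$ rounds, preserving its output distribution conditioned on success.
\end{abstract}

\section{Introduction}

In distributed sampling, the nodes of a network exchange messages with their neighbors and each outputs one value. Together, the values should follow a prescribed distribution. A basic example is the \emph{hardcore model}, which gives each independent set $I$ of the network probability proportional to $\lambda^{|I|}$. The sampler is \emph{perfect} if the joint distribution of the outputs is exactly the prescribed one, and the cost is the number of communication rounds.

Feng, Sun and Yin~\cite{FSY20} began the systematic study of this problem. Sampling takes $\Omega(\log n)$ rounds even on a path and even with a small constant error in total variation distance~\cite{FSY20,GJL19}. On graphs of maximum degree $\Delta$, the hardcore model can require a number of rounds linear in the diameter once $\lambda$ exceeds the uniqueness threshold $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^{\Delta}$~\cite{FSY20}. On the positive side, parallel Markov chains give \emph{approximate} samplers that run in $O(\log n)$ rounds for many models~\cite{FSY20,FG18,FHY21,CFV23}. This raises the following question.

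\begin{quote}
Do $O(\log n)$ rounds suffice for perfect sampling all the way up to the uniqueness threshold, or does exactness cost additional rounds?
\end{quote}

Earlier perfect samplers achieve either the round complexity or the threshold. Partial rejection sampling~\cite{GJL19} and the distributed coupling from the past of Pemmaraju and Sobel~\cite{PS23} take $O(\log n)$ rounds, but need $\lambda$ to be a constant factor below $\lambda_c(\Delta)$. Pemmaraju and Sobel asked for a logarithmic-round exact sampler for colorings with $O(\Delta)$ colors. Colorings of trees were treated recently in~\cite{Trees26}.

Feng and Yin~\cite{FY18} reach the threshold in $O(\log^3 n)$ rounds with unbounded messages. Their algorithm may report failure, and is exact conditioned on success. Fu, Jiang and Yin~\cite{FJY23} showed how to remove such failures from any \LOCAL{} algorithm, at the price of a further factor $\widetilde O(\log^6 n)$ in the expected running time.

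More is known for centralized algorithms. G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP24} turn rapidly mixing Markov chains into perfect samplers. They write the target as a mixture of the output of the chain and a remainder of tiny weight, and they compute the remainder by brute force only when a coin selects it. In a network this coin would have to be shared by all nodes. Liu, Wang, Yin and Zhou~\cite{LWYZ26} sample a single hardcore or Ising spin exactly with a constant expected number of probes in the uniqueness regime. Their algorithm produces several spins one after another, and its cost is measured in sequential work.

\subsection{Our contributions}

We answer the question affirmatively. The result is stated in terms of three parameters of the Glauber dynamics, all defined in Section~\ref{sec:prelim}: the constant $\tau$ in its modified log-Sobolev inequality (MLSI), a Lipschitz constant $\rho$ for its update rules, and a lower bound $b$ on its nonzero transition rates. We do not require $\rho<1$.

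\begin{theorem}[Main theorem]\label{thm:main}
Let $\mu$ be a $q$-spin system on an $n$-node network with parameters $\tau,\rho,b$, where $q,\tau,\rho,1/b\le n^{O(1)}$. Suppose that every node knows these parameters and its own spin in some feasible configuration. Then, for every constant $c$, there is a perfect sampler for $\mu$ in the \CONGEST{} model that takes $O(\rho\tau\log n)$ rounds, both in expectation and with probability at least $1-n^{-c}$.
\end{theorem}

The proof has three steps. First, we show that if the output probabilities of a distributed algorithm are within a factor $1\pm n^{-C}$ of the target, then a slight change in the distribution of its private random seeds makes it exact. The nodes can make this change without coordinating. Each one independently decides, with tiny probability, to read the entire network before choosing its seed. Second, we show that an MLSI yields this pointwise accuracy after $O(\tau\log n)$ updates per node, whatever the degree. Third, we run these updates in parallel by the method of Feng, Hayes and Yin~\cite{FHY21}.

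As is standard in \LOCAL{} and \CONGEST{}, local computation is not charged. We use this freedom: with probability at most $n^{-c}$, one node performs a brute-force computation.

\subsubsection*{Applications}

Fix $\delta>0$. We obtain perfect samplers that take $O_\delta(\log n)$ rounds in \CONGEST{} for the following models, on all graphs of maximum degree at most $\Delta$. The precise statements are in Section~\ref{sec:apps}.
\begin{itemize}
\item The \textbf{hardcore model} with $\lambda\le(1-\delta)\lambda_c(\Delta)$. For fixed $0<\lambda<\lambda_c(\Delta)$, the round complexity of perfect sampling is therefore $\Theta(\log n)$.
\item The \textbf{Ising model} in the zero-field uniqueness regime with slack $\delta$, also in the presence of an external field.
\item \textbf{Proper colorings} with $q\ge(1+\delta)\Delta$ and $\Delta\ge\Delta_0(\delta)$, using the entropy bound of Boban et al.~\cite{BCF26}. In particular $O(\Delta)$ colors always suffice, as asked in~\cite{PS23}.
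\end{itemize}

Our last application does not involve Markov chains. An algorithm has \emph{locally certifiable failures} if each node outputs a failure bit along with its value. It succeeds if no failure bit is set.

\begin{theorem}\label{thm:lv}
Let $c\ge1$ be a constant. Suppose that a $t$-round \LOCAL{} algorithm with finite seeds and locally certifiable failures fails with probability at most $n^{-4c-5}$. Then there is a perfect sampler in \LOCAL{} for its output conditioned on success. The sampler takes $O(t\log n)$ rounds, both in expectation and with probability $1-O(n^{-c})$.
\end{theorem}

Ghaffari, Harris and Kuhn~\cite{GHK18} obtain a zero-error algorithm with polylogarithmic overhead, but do not preserve the output distribution. The simulation of~\cite{FJY23} preserves it and, unlike ours, tolerates large failure probabilities. Its overhead is $\widetilde O(\log^6 n)$ in expectation, and its nodes revise their values until the computation stabilizes. In Theorem~\ref{thm:lv} every output is final.

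\subsection{Research directions}

We do not know whether Theorem~\ref{thm:main} can be achieved with polynomial expected local computation. Our correction step needs the transition probabilities of the simulated chain, and we have no efficient way to access them. It is also open whether Theorem~\ref{thm:lv} extends to constant failure probability, and whether its factor $\log n$ is necessary.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:generic} gives the generic reduction, and Section~\ref{sec:mixing} proves the uniform mixing bound. Section~\ref{sec:glauber} combines them to prove Theorem~\ref{thm:main} and derives the applications to spin systems. Section~\ref{sec:lv} proves Theorem~\ref{thm:lv}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The model.}
The network is a connected graph $G=(V,E)$ with $n\ge2$ nodes. Each node knows $n$, has a unique $O(\log n)$-bit identifier, and receives an input of $\poly(n)$ bits. We order the nodes by identifier. In each round, a node may send a message to each neighbor. Messages are unbounded in \LOCAL{} and have $O(\log n)$ bits in \CONGEST{}. Randomness is private, and a node can draw from any finite distribution that it can describe.

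In a \emph{perfect sampler} for $\mu$, almost surely every node writes an output exactly once, and the vector of outputs has distribution $\mu$. A node that has written its output still answers and relays messages if it is contacted. The running time is the last round in which any node writes an output or sends a message.

A \emph{seeded algorithm} $\cA$ works as follows. Each node $v$ draws a seed $\omega_v$ of $\poly(n)$ bits from a distribution $U_v$ determined by its input. The nodes then run a deterministic algorithm in which each of them outputs and halts within $\poly(n)$ rounds. We write $U=\prod_vU_v$, and we let $\cA(\omega)$ and $T(\omega)$ denote the output and the number of rounds. The standard synchronizer~\cite{Awe85} lets nodes start at different times.

\begin{observation}\label{obs:sync}
Let every node send a possibly empty message to each neighbor in every step of $\cA$, and announce when it halts. Let it perform a step only after receiving the messages of the previous step from all neighbors that have not halted. Then the output is $\cA(\omega)$ for any starting times, and all nodes finish at most $T(\omega)+1$ rounds after the last one starts.
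\end{observation}

\paragraph{Spin systems.}
A $q$-spin system is a distribution $\mu(x)\propto\prod_{v}w_v(x_v)\prod_{uv\in E}A_{uv}(x_u,x_v)$ on $[q]^V$ with nonnegative rational weights. Each node knows the weights that involve it. The support $\Omega$ of $\mu$ is the set of \emph{feasible} configurations.

The input of $v$ determines an \emph{update rule}: a distribution $\phi_v(\cdot\mid x)$ on $[q]$ for each $x\in[q]^{N(v)}$. It equals the conditional distribution of the spin at $v$ whenever $x$ extends to a feasible configuration. For $u\in N(v)$ put
\[
m_v(a)=\max_x\phi_v(a\mid x),\qquad
I_{uv}=\max_{s,s'\in[q]}\ \sum_{a\in[q]}\max_x\bigl|\phi_v(a\mid x^{u\leftarrow s})-\phi_v(a\mid x^{u\leftarrow s'})\bigr| .
\]
The rules are \emph{$\rho$-Lipschitz} if $\sum_a m_v(a)\le\rho$ and $\sum_{u\in N(v)}I_{uv}\le\rho$ for every $v$. Note that $\rho\ge1$.

\paragraph{Glauber dynamics.}
Let $P_v$ be the Markov kernel on $\Omega$ that resamples the spin at $v$ from its conditional distribution. It is an orthogonal projection in $L^2(\mu)$. The Glauber dynamics has generator $\cL=\sum_v(P_v-I)$. For $x\ne y$ let $Q(x,y)=\cL(x,y)$, and call $\{x,y\}$ a \emph{transition} if $Q(x,y)>0$. We have $\sum_{y\neq x}Q(x,y)\le n$, and $W(x,y):=\mu(x)Q(x,y)$ is symmetric. The parameter $b\in(0,1]$ is a lower bound on $Q(x,y)$ over all transitions.

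Expectations and norms of functions on $\Omega$ are taken with respect to $\mu$. Let $\Ent(g)=\E[g\ln g]-\E[g]\ln\E[g]$ and
\[
\cE(f,g)=-\E[f\,\cL g]=\sum_{\{x,y\}}W(x,y)\,(f(x)-f(y))(g(x)-g(y)),
\]
where the sum is over transitions. The parameter $\tau\ge1$ is a constant for which the MLSI holds:
\begin{equation}\label{eq:mlsi}
\Ent(g)\le\tau\,\cE(g,\ln g)\qquad\text{for all }g:\Omega\to(0,\infty).
\end{equation}
Each site is updated at rate one here, so $\tau=O(1)$ corresponds to a modified log-Sobolev constant $\Omega(1/n)$ for the usual discrete-time chain. Expanding \eqref{eq:mlsi} around $g\equiv1$ gives $\mathrm{Var}(f)\le2\tau\cE(f,f)$. In particular, the transitions connect $\Omega$.

\section{Perfect sampling from a generic distributed sampler}\label{sec:generic}

The mixture decomposition of~\cite{GLMP24} uses one coin for the whole sample. We apply such a decomposition to each coordinate separately, so that the coins are independent. Splitting a single conditional distribution into a known part and a remainder is also the basis of the sampler of Anand and Jerrum~\cite{AJ22}.

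\begin{lemma}\label{lem:split}
Let $P$ and $\nu=wP$ be distributions on a finite set $\Sigma_1\times\dots\times\Sigma_m$, and let $0<\eps<1$. Suppose that $\min w\ge(1-\eps)\max w$ on the support of $P$. Then for every $i$ and every prefix $h$ of length $i-1$ with positive probability, there is a distribution $H_i(\cdot\mid h)$ on $\Sigma_i$ such that
\[
\nu(\cdot\mid h)=(1-\eps)P(\cdot\mid h)+\eps H_i(\cdot\mid h).
\]
Consequently, the following procedure samples from $\nu$. Flag each index independently with probability $\eps$. Then draw the coordinates in order, using $P(\cdot\mid h)$ at unflagged indices and $H_i(\cdot\mid h)$ at flagged ones.
\end{lemma}

\begin{proof}
For each $o\in\Sigma_i$ with $P(o\mid h)>0$,
\[
\nu(o\mid h)=P(o\mid h)\,\frac{\E_P[w\mid h,o]}{\E_P[w\mid h]}\ge(1-\eps)P(o\mid h).
\]
So $H_i=(\nu-(1-\eps)P)/\eps$ is a distribution. In the procedure, the $i$th flag is independent of the first $i-1$ coordinates. Hence the $i$th coordinate has conditional distribution $\nu(\cdot\mid h)$.
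\end{proof}

We apply the lemma to the seeds of an approximate sampler. Let $\cA$ be a seeded algorithm whose output distribution $\hat\mu$ satisfies, for some $0<\eps<1/2$,
\begin{equation}\label{eq:pointwise}
(1-\eps)\mu(x)\le\hat\mu(x)\le(1+\eps)\mu(x)\qquad\text{for all }x.
\end{equation}
Define
\[
\nu(\omega)=U(\omega)\,\frac{\mu(\cA(\omega))}{\hat\mu(\cA(\omega))}.
\]
Summing over the seeds with $\cA(\omega)=x$ gives $\mu(x)$. Thus $\nu$ is a distribution, and $\cA(\omega)\sim\mu$ when $\omega\sim\nu$. The weight $\nu/U$ lies between $1/(1+\eps)$ and $1/(1-\eps)$, so Lemma~\ref{lem:split} applies with $P=U$ and parameter $2\eps$. Let $H_v$ be the resulting remainders.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1:} \textsc{DistributedPerfectSampler}
\begin{enumerate}
\item Each node $v$ draws a provisional seed from $U_v$. Independently, it flags itself with probability $2\eps$.
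\item An unflagged node makes its seed final and starts $\cA$ at once, as in Observation~\ref{obs:sync}.
\item A flagged node floods a request. On receiving a request for the first time, each node floods its identifier, list of neighbors, input, flag and provisional seed.
\item The flagged node with the smallest identifier waits for the data of all $n$ nodes. It goes through the flagged nodes $v$ in order and draws the final seed of $v$ from $H_v$, given the final seeds of all earlier nodes. It floods the results.
\item A flagged node starts $\cA$ when it receives its final seed.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:generic}
Let $\cA$ be a seeded \CONGEST{} algorithm satisfying \eqref{eq:pointwise}. Then Algorithm~1 is a perfect sampler for $\mu$ in \CONGEST{}, and it always finishes in $\poly(n)$ rounds. On an event of probability at least $1-2n\eps$, it finishes in $T(\omega)+1$ rounds, where $\omega\sim U$ is independent of that event.
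\end{theorem}

\begin{proof}
Since $U$ is a product distribution, its conditional distribution at $v$ is $U_v$ whatever the earlier seeds are. So the final seeds are generated by the procedure of Lemma~\ref{lem:split} and have distribution $\nu$. Only final seeds are ever used in $\cA$. By Observation~\ref{obs:sync}, the outputs form the vector $\cA(\omega)\sim\mu$, even if some of them are written before step~4 takes place.

Steps 3 and 4 flood $\poly(n)$ bits in total, which takes $\poly(n)$ rounds. With probability at least $1-2n\eps$ no node is flagged, and then the algorithm only runs $\cA$ on the provisional seeds.
\end{proof}

\begin{remark}
Both inequalities in \eqref{eq:pointwise} matter, although the upper bound alone suffices in the centralized setting~\cite{GLMP24}. On a path, let $\mu$ be all ones with probability $\eps\le1/4$ and all zeros otherwise. Always outputting zero takes no rounds and satisfies $\hat\mu\le\mu/(1-\eps)$. Now suppose a perfect sampler finishes in $t$ rounds with probability at least $3/4$. Each event ``$v$ outputs zero within $t$ rounds'' has probability at least $1/2$, and these events are independent for nodes at pairwise distance more than $2t$. None of them occurs when the sample is all ones. Hence $\eps\le2^{-n/(2t+1)}$, and $t=\Omega(n/\log n)$ for $\eps=1/\poly(n)$.
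\end{remark}

\section{Uniform mixing from modified log-Sobolev inequalities}\label{sec:mixing}

Condition \eqref{eq:pointwise} asks for uniform ($\ell_\infty$) mixing. The usual bound multiplies the inverse log-Sobolev constant by a factor of order $\log n$~\cite{DS96}. For the hardcore model with $\lambda=O(1/\Delta)$, that inverse constant is $\Omega(\log\Delta)$, as the indicator of one node being occupied shows. We prove a bound in which the two logarithms are added.

Throughout this section, put
\[
L=\ln(2n^2/b^2),\qquad p_*=9\tau nL,\qquad 0<\eta\le\frac1{4np_*}.
\]
Note that $L\ge2$. We study the \emph{lazy scan} $K=\prod_{v}\bigl((1-\eta)I+\eta P_v\bigr)$, where the product follows the order of the nodes.

\begin{theorem}\label{thm:mixing}
There is an absolute constant $C$ such that, for $0<\eps<1$ and every integer $M$ with $\eta M\ge C\tau\ln\frac{\tau n}{b\eps}$,
\[
\max_{x,y\in\Omega}\left|\frac{K^M(x,y)}{\mu(y)}-1\right|\le\eps .
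\]
\end{theorem}

The proof follows Gross's hypercontractivity argument~\cite{Gro75}, with a rate that improves as the exponent grows. Exponent-dependent log-Sobolev inequalities appear in~\cite{MOS13}. For $p\ge2$ and $g>0$, define $\psi_p(r)=\min\{r^2,r,p\}$ and
\[
D_p(g)=\sum_{\{x,y\}}W(x,y)\,\max\{g(x),g(y)\}\;\psi_p\Bigl(\Bigl|\ln\frac{g(x)}{g(y)}\Bigr|\Bigr).
\]

\subsection{A truncated entropy inequality}

Without the cap $p$, the form $D_p(g)$ would be comparable to $\cE(g,\ln g)$. We show that the MLSI survives capping at $L$. The proof uses the regularization technique of Tikhomirov and Youssef~\cite{TY22} and of Salez, Tikhomirov and Youssef~\cite{STY23}.

\begin{lemma}\label{lem:trunc}
Every $g>0$ satisfies $\Ent(g)\le9\tau D_L(g)$. Moreover, $\mu(x)\ge\ee^{-p_*}$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $d$ be the distance in the graph of transitions, and put $h(x)=\max_z\ee^{-Ld(x,z)}g(z)$. Then $h\ge g$, and $\ln h$ changes by at most $L$ along a transition. If $r=\ln(h(x)/h(y))\in[0,L]$, then $(h(x)-h(y))r\le h(x)\psi_L(r)$. Hence
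\begin{equation}\label{eq:h-mlsi}
\Ent(h)\le\tau\cE(h,\ln h)\le\tau D_L(h).
\end{equation}

We first bound the mass of $h$ on $J=\{x:h(x)>g(x)\}$. Let $Z$ be the set of states $z$ that have a neighbor $z'$ with $g(z')\le\ee^{-L}g(z)$. Such a transition contributes at least $b\mu(z)g(z)L$ to $D_L(g)$, and different states $z$ give different transitions. So $\sum_{z\in Z}\mu(z)g(z)\le D_L(g)/(bL)$.

If $x\in J$, then a maximizer $z$ in the definition of $h(x)$ differs from $x$. It belongs to $Z$, because otherwise its neighbor on a shortest path to $x$ would give a larger value. By reversibility, the neighbors of any state $y$ have total mass at most $(n/b)\mu(y)$. Thus the states at distance $k$ from $z$ have mass at most $(n/b)^k\mu(z)$. Since $n\ee^{-L}/b=b/(2n)$,
\begin{equation}\label{eq:J}
\sum_{x\in J}\mu(x)h(x)\le\sum_{z\in Z}\mu(z)g(z)\sum_{k\ge1}\Bigl(\frac b{2n}\Bigr)^k\le\frac{D_L(g)}{nL}.
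\end{equation}

Next consider a transition $\{x,y\}$ with $h(x)\ge h(y)$. If $x\notin J$, then $g(y)\le h(y)\le h(x)=g(x)$, so its term in $D_L(h)$ is at most its term in $D_L(g)$. The terms with $x\in J$ sum to at most $nL\sum_{x\in J}\mu(x)h(x)\le D_L(g)$. Therefore $D_L(h)\le2D_L(g)$.

To compare the entropies, let $m=\E h$ and $\Phi(u)=u\ln(u/m)-u+m$. Then $\E\Phi(h)=\Ent(h)$ and $\E\Phi(g)\ge\Ent(g)$. We claim that
\[
\Phi(u)\le4\Phi(w)+2(w-u)\qquad\text{for }0<u\le w .
\]
For $u\ge m$ this follows because $\Phi$ is nonnegative and increasing on $[m,\infty)$. On $(0,m]$ we have $(m-u)^2/(2m)\le\Phi(u)\le(m-u)^2/m$. So for $u<m$ and $w'=\min\{w,m\}$,
\[
\Phi(u)\le\frac{2(m-w')^2}m+\frac{2(w'-u)^2}m\le4\Phi(w)+2(w-u).
\]
Combining the claim with \eqref{eq:h-mlsi} and \eqref{eq:J} gives
\[
\Ent(g)\le4\Ent(h)+2\E[h-g]\le8\tau D_L(g)+\frac{2D_L(g)}{nL}\le9\tau D_L(g).
\]
Finally, letting $g$ tend to the indicator of $x$ gives $\mu(x)\ln(1/\mu(x))\le9\tau\mu(x)nL$.
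\end{proof}

\subsection{Hypercontractivity of the lazy scan}

Expand the product defining $K$ and collect the terms with at most one factor $P_v$. This gives
\begin{equation}\label{eq:K0}
K=\alpha K_0+(1-\alpha)K',\qquad K_0=I+\zeta\cL,
\end{equation}
where $K'$ is a Markov kernel preserving $\mu$, $\alpha=(1-\eta)^n+n\eta(1-\eta)^{n-1}$, and $\zeta=\eta/(1-\eta+n\eta)$. We have $\zeta\le\eta$ and $\alpha\zeta=\eta(1-\eta)^{n-1}\ge\eta/2$. The adjoint $K^*$ is the scan in the reverse order, and it has a decomposition with the same $\alpha$ and $K_0$. So the next two lemmas hold for $K^*$ as well.

\begin{lemma}\label{lem:step}
For $2\le p\le p_*$ and $f>0$, we have $\E[(Kf)^p]\le\E[f^p]-\frac{\eta}{64}D_p(f^p)$.
\end{lemma}

\begin{proof}
Let $\theta=1/(4p)$. For fixed $y$, the numbers $\zeta Q(y,x)/\theta$ sum to at most $4p\eta n\le1$. So $K_0f(y)$ is a convex combination of the values $(1-\theta)f(y)+\theta f(x)$, with these weights, and of $f(y)$. We apply Jensen's inequality, average over $y$, and pair the two directions of each transition. The result is
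\[
\E[f^p]-\E[(K_0f)^p]\ge\frac\zeta\theta\sum_{\{x,y\}}W(x,y)\,B(x,y),
\]
where
\[
B(x,y)=u^p+w^p-(u-\theta d)^p-(w+\theta d)^p,
\]
$u\ge w$ are the two values of $f$ on the transition, and $d=u-w$. Then
\[
B(x,y)=p\int_0^{\theta d}\bigl[(u-z)^{p-1}-(w+z)^{p-1}\bigr]\,dz\ge p\theta d\,\bigl[(u-\theta d)^{p-1}-(w+\theta d)^{p-1}\bigr].
\]
We have $(u-\theta d)^{p-1}\ge\frac34u^{p-1}$ and $(w+\theta d)/(u-\theta d)\le1-\frac{3d}{4u}$. Writing $z=pd/u$ and using $p-1\ge p/2$, we get
\[
\frac{B(x,y)}\theta\ge\frac34u^p\,z\,(1-\ee^{-3z/8})\ge\frac9{64}u^p\min\{z^2,z\}.
\]
If $r=\ln(u^p/w^p)$, then $z=p(1-\ee^{-r/p})\ge\frac12\min\{r,p\}$. Hence $B(x,y)/\theta\ge u^p\psi_p(r)/32$, and $\E[f^p]-\E[(K_0f)^p]\ge\zeta D_p(f^p)/32$. The lemma follows from \eqref{eq:K0}, convexity, and $\|K'f\|_p\le\|f\|_p$.
\end{proof}

\begin{lemma}\label{lem:hyper}
There is an integer $M_1=O\bigl(\frac\tau\eta(L+\ln p_*)\bigr)$ such that $\|K^{M_1}\|_{2\to\infty}\le\ee$.
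\end{lemma}

\begin{proof}
It suffices to consider $f>0$. For $2\le p\le p_*$ put $\gamma_p=\frac{\eta}{576\tau}\min\{1,p/L\}$. Since $\psi_p\ge\min\{1,p/L\}\psi_L$, Lemmas~\ref{lem:trunc} and~\ref{lem:step} give $\E[(Kf)^p]\le\E[f^p]-\gamma_p\Ent(f^p)$. Therefore
\[
\ln\|Kf\|_p\le\ln\|f\|_p-\frac{\gamma_p}{p}\cdot\frac{\Ent(f^p)}{\E[f^p]} .
\]
The function $s\mapsto\ln\|f\|_{1/s}$ is convex by H\"older's inequality, and its derivative at $s=1/p$ is $-\Ent(f^p)/\E[f^p]$. So the right side is at most the value of this function at $s=(1+\gamma_p)/p$. That is,
\[
\|Kf\|_p\le\|f\|_{p/(1+\gamma_p)} .
\]
Start from $p=p_*$ and repeatedly replace $p$ by $p/(1+\gamma_p)$ until $p\le2$. While $p\ge L$, each step divides $p$ by $1+\eta/(576\tau)$, so there are $O(\tau\eta^{-1}\ln p_*)$ such steps. While $p<L$, each step adds $\eta/(576\tau L)$ to $1/p$, so there are $O(\tau\eta^{-1}L)$ such steps. If $M_1$ is the total number of steps, then $\|K^{M_1}f\|_{p_*}\le\|f\|_2$. Finally, $\|\cdot\|_\infty\le\ee\|\cdot\|_{p_*}$ because every state has mass at least $\ee^{-p_*}$.
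\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $\Pi f=\E f$. On functions of mean zero, $-\cL$ has spectrum in $[1/(2\tau),n]$. Since $\zeta n\le1$, \eqref{eq:K0} gives
\[
\|K-\Pi\|_{2\to2}\le1-\frac{\alpha\zeta}{2\tau}\le1-\frac\eta{4\tau}.
\]
Lemma~\ref{lem:hyper} for $K^*$ gives $\|K^{M_1}\|_{1\to2}\le\ee$ by duality. For $M>2M_1$ we have $K^M-\Pi=K^{M_1}(K-\Pi)^{M-2M_1}K^{M_1}$, so
\[
\max_{x,y}\left|\frac{K^M(x,y)}{\mu(y)}-1\right|=\|K^M-\Pi\|_{1\to\infty}\le\ee^2\exp\Bigl(-\frac{\eta(M-2M_1)}{4\tau}\Bigr).
\]
The theorem follows because $L+\ln p_*=O(\ln(\tau n/b))$.
\end{proof}

\section{Perfect distributed sampling from uniform mixing}\label{sec:glauber}

It remains to run the lazy scan in few rounds. We let nodes decide their updates before all earlier updates of their neighbors are known. This technique and its analysis are due to Feng, Hayes and Yin~\cite{FHY21}, who treat continuous-time Metropolis chains. We give a full proof for the chain that we need.

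\begin{proposition}\label{prop:sim}
Suppose that the update rules are $\rho$-Lipschitz, $\eta\le1/(12\ee\rho)$, and $q,M\le\poly(n)$. Given a feasible configuration $x_0$, there is a seeded \CONGEST{} algorithm with output distribution $K^M(x_0,\cdot)$. It takes $2R+O(1)$ rounds, where $R\le nM$ and $\Pr[R\ge k]\le n2^{-k}$ for every integer $k\ge12\ee\rho\eta M$.
\end{proposition}

\begin{proof}
\emph{The seeds.} There is a \emph{slot} $(j,v)$ for each $j\in[M]$ and $v\in V$, and slots are ordered lexicographically. Independently, slot $(j,v)$ holds a \emph{proposal} of spin $a$ with probability $\eta m_v(a)$, for each $a$, and is otherwise empty. Each proposal has a uniform threshold $\xi\in[0,1)$.

Starting from $x_0$, process the proposals in order. A proposal is accepted, and $v$ takes spin $a$, if $\xi<\phi_v(a\mid x)/m_v(a)$, where $x$ is the current configuration on $N(v)$. One slot has kernel $(1-\eta)I+\eta P_v$, so the final configuration has distribution $K^M(x_0,\cdot)$. A threshold is compared with at most $q^n$ numbers, and the seed only needs to record its position among them. Thus seeds have $\poly(n)$ bits.

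\emph{The algorithm.} In the first phase, each node sends its neighbors its initial spin and the pairs $(j,a)$ of its proposals, one per round, followed by an end marker. We describe the second phase as if all nodes began it together, which Observation~\ref{obs:sync} permits.

In each round, $v$ examines its first undecided proposal $e$, with spin $a$ and threshold $\xi$. For each neighbor $u$ it forms a set $S_u$. This set contains the spin of $u$ after those proposals preceding $e$ whose decisions $v$ has received. It also contains the spins of the remaining proposals of $u$ that precede $e$. So $S_u$ contains the true spin of $u$ just before $e$. Let $\ell$ and $\ell'$ be the minimum and maximum of $\phi_v(a\mid x)/m_v(a)$ over $x\in\prod_uS_u$. The node accepts $e$ if $\xi<\ell$, rejects it if $\xi\ge\ell'$, and otherwise waits. It sends each decision to its neighbors. When all its proposals are decided, it outputs its final spin and halts.

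All decisions agree with the sequential process. In each round the earliest undecided proposal is decided, since its sets $S_u$ are singletons. Let $R(e)$ be the round of the second phase in which $e$ is decided, and let $R=\max_eR(e)\le nM$. No node has more than $R$ proposals, so the two phases take $2R+O(1)$ rounds.

\emph{The tail of $R$.} Every proposal $e$ with $R(e)\ge2$ \emph{blames} an earlier proposal that was decided in round $R(e)-1$, as follows. If the previous proposal at the same node was decided in that round, $e$ blames it. Otherwise $e$ was examined in that round and had to wait. Process the decisions of the neighbors one at a time, ordered by round and then by identifier. Then $e$ blames the decision that first puts $\xi$ outside $[\ell,\ell')$. If $R\ge k$, there are therefore $k$ proposals in increasing order, each blamed by the next.

Fix a slot $(j,v)$ and condition on the contents of all earlier slots. This determines the outcomes and decision rounds of all earlier proposals, and hence the whole evolution of the sets $S_u$ for this slot. Fix an earlier proposal $e'$. We bound the probability that the slot holds a proposal that blames $e'$.

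If $e'$ is at $v$, the probability is at most $\eta\sum_am_v(a)\le\eta\rho$. Suppose that $e'$ is at a neighbor $u$. Its decision adds nothing to $S_u$ and removes at most one spin $s$, while some spin $s'$ remains. For a proposed spin $a$, each endpoint of $[\ell,\ell')$ then moves inward by at most
\[
\max_x\bigl|\phi_v(a\mid x^{u\leftarrow s})-\phi_v(a\mid x^{u\leftarrow s'})\bigr|\big/m_v(a).
\]
Neither $s$ nor $s'$ depends on $a$ or $\xi$. Multiplying by $\eta m_v(a)$ and summing over $a$ bounds the probability by $2\eta I_{uv}$.

For a fixed increasing sequence of $k$ slots, we multiply these bounds, using $\eta\rho$ for the first slot. We then sum over the nodes of the slots, working backward from the last one. There are $n$ choices for the last node, and each further step contributes at most $\eta\rho+2\eta\sum_uI_{uv}\le3\eta\rho$. The indices $j$ form a nondecreasing sequence. Hence
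\[
\Pr[R\ge k]\le n(3\eta\rho)^k\binom{M+k-1}{k}\le n\Bigl(\frac{3\ee\rho\eta M}k+3\ee\rho\eta\Bigr)^k\le n2^{-k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta=1/\lceil40\rho np_*\rceil$ and $\eps=n^{-c'}$, with a constant $c'$ to be chosen. Let $M$ be the smallest integer allowed by Theorem~\ref{thm:mixing}. Then $M\le\poly(n)$ and $\eta M=O(\tau\log n)$. The algorithm of Proposition~\ref{prop:sim} satisfies \eqref{eq:pointwise}. It takes $O(\rho\tau\log n)$ rounds in expectation and with probability at least $1-n^{-c}/2$.

Apply Theorem~\ref{thm:generic}. The worst-case running time is $O(n^\kappa)$, where $\kappa$ does not depend on $c'$, because $c'$ changes $M$ only by a constant factor. Choose $c'=c+\kappa+3$. Then some node is flagged with probability at most $n^{-c}/2$, and this event contributes $O(1)$ to the expected running time.
\end{proof}

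\subsection{Applications to spin systems}\label{sec:apps}

Below, $\delta\in(0,1)$ is fixed and the graph has maximum degree at most $\Delta\ge3$. The nodes know $\Delta$ and the model parameters, which are positive rationals with $O(\log n)$ bits. The bounds hold both in expectation and with probability at least $1-n^{-c}$, for any constant $c$.

\paragraph{Hardcore model.}
Chen, Feng, Yin and Zhang~\cite[Theorem~1.2 and Corollary~1.3]{CFYZ22} proved that \eqref{eq:mlsi} holds with $\tau=\exp(O(1/\delta))$ when $\lambda\le(1-\delta)\lambda_c(\Delta)$; see also~\cite{CE22}. The update rule occupies $v$ with probability $\lambda/(1+\lambda)$ if no neighbor is occupied, and otherwise leaves it vacant. Thus $\sum_am_v(a)\le2$ and $I_{uv}\le2\lambda$. Since $\Delta\lambda_c(\Delta)\le12$, we can take $\rho=24$. We take $b=\min\{1,\lambda\}/(1+\lambda)$ and start from the empty set.

\begin{corollary}
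For $\lambda\le(1-\delta)\lambda_c(\Delta)$, the hardcore model has a perfect sampler that takes $O_\delta(\log n)$ rounds in \CONGEST{}.
\end{corollary}

For fixed $\lambda>0$ this is optimal, even in \LOCAL{}. Truncating a perfect sampler at a large constant times its expected running time gives an approximate sampler, which needs $\Omega(\log n)$ rounds~\cite{FSY20,GJL19}.

\paragraph{Ising model.}
Give weight $\beta$ to each monochromatic edge and weight $\lambda$ to each node with spin $+$. Suppose that
\begin{equation}\label{eq:ising}
\frac{\Delta-2+\delta}{\Delta-\delta}\le\beta\le\frac{\Delta-\delta}{\Delta-2+\delta}.
\end{equation}
Anari, Jain, Koehler, Pham and Vuong~\cite[Section~6.2]{AJKPV21} proved \eqref{eq:mlsi} with $\tau=O_\delta(1)$ for every $\lambda>0$. Flipping one neighbor changes the log-odds at $v$ by $2|\ln\beta|$, so $I_{uv}\le|\ln\beta|\le6/\Delta$. We can take $\rho=6$ and $b=1/(1+\ee^6\max\{\lambda,1/\lambda\})$. Every configuration is feasible.

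\begin{corollary}
Under \eqref{eq:ising}, the Ising model has a perfect sampler that takes $O_\delta(\log n)$ rounds in \CONGEST{}.
\end{corollary}

\paragraph{Graph $q$-colorings.}
A distribution satisfies \emph{approximate tensorization} with constant $C$ if $\Ent(g)\le C\sum_v\E[\Ent(g\mid x_{V\setminus\{v\}})]$ for all $g>0$. By Jensen's inequality, each conditional entropy is at most the conditional covariance of $g$ and $\ln g$. So this property implies \eqref{eq:mlsi} with $\tau=\max\{C,1\}$. Boban et al.~\cite[Section~8]{BCF26} proved it with $C=O_\delta(1)$ for uniform proper $q$-colorings, when $q\ge(1+\delta)\Delta$ and $\Delta\ge\Delta_0(\delta)$.

The update rule picks a uniform color not used by a neighbor, and at least $s=q-\Delta$ colors are available. Thus $\sum_am_v(a)\le q/s$. Recoloring one neighbor changes the probability of each of the two colors involved by at most $1/s$, and that of any other color by at most $1/s^2$. Hence $I_{uv}\le2/s+q/s^2$, which gives $\rho=O_\delta(1)$. We take $b=1/q$.

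An initial proper coloring can be found with zero error in $O(\log n)$ rounds, in expectation and with high probability~\cite{Joh99}. We use independent randomness for it and apply Theorem~\ref{thm:main} conditionally on the result. Each node starts once it has its color, as Observation~\ref{obs:sync} allows.

\begin{corollary}
For $q\ge(1+\delta)\Delta$ and $\Delta\ge\Delta_0(\delta)$, uniform proper $q$-colorings have a perfect sampler that takes $O_\delta(\log n)$ rounds in \CONGEST{}.
\end{corollary}

\section{Perfect simulation of Las Vegas algorithms}\label{sec:lv}

We now prove Theorem~\ref{thm:lv}. Assume $t\ge1$. The failure bit $F_v$ is determined by the seeds in the ball $S_v$ of radius $t$ around $v$, which we call a \emph{scope}. Let $\nu$ be the distribution $U$ of the seeds conditioned on success. It suffices to sample from $\nu$ and then run the given algorithm.

Lemma~\ref{lem:split} does not apply to the seeds directly, because $\nu$ vanishes on some of them. We will apply it to a sequence of \emph{reports}. The reports usually reveal all the seeds, but they never reveal enough to make failure likely. To arrange this we freeze the variables near a dangerous event, as in algorithms for the Lov\'asz local lemma~\cite{Bec91,HWY22}. Put
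\[
\eps=n^{-c-1},\qquad\theta=n^{-2c-3},\qquad k=\lceil(c+1)\log_2n\rceil .
\]

\subsection{Blocks and reports}

Linial and Saks~\cite{LS93} give an $O(\log n)$-round algorithm that, in any $n$-node graph, selects disjoint and pairwise non-adjacent sets of nodes. The distance between two nodes of one set is always $O(\log n)$, and every node is selected with probability at least $1/2$.

Run $k$ independent copies in parallel on the graph that joins nodes at distance at most $2t$. Keep each node only in the first copy that selects it. We call the resulting sets \emph{blocks}. They have diameter $O(t\log n)$ in $G$, and each scope meets at most $k$ of them, one per copy. A node is left uncovered with probability at most $n^{-c-1}$. Fix the outcome, and order the blocks by their smallest identifiers. Two blocks are \emph{linked} if some scope meets both.

For a set $\cS$ of blocks that meet $S_v$, let $\pi_v(\cS)$ be the probability under $U$ that $F_v=1$, given the seeds in these blocks. Give each block an independent coin that shows heads with probability $\eps$. The blocks report in order, and block $B$ follows the first rule that applies.
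\begin{enumerate}
\item If an earlier block linked to $B$ reported \emph{deferred}, then $B$ reports \emph{frozen}.
\item Block $B$ reports \emph{deferred} if its coin shows heads, or if $\pi_v(\cS_v\cup\{B\})>\theta$ for some scope $S_v$ that meets $B$. Here $\cS_v$ is the set of earlier blocks that meet $S_v$ and have revealed their seeds.
\item Otherwise, $B$ reveals its seeds.
\end{enumerate}

\begin{lemma}\label{lem:safe}
Let the seeds have distribution $U$. Conditioned on any possible sequence of reports, the probability of failure is at most $\eps$.
\end{lemma}

\begin{proof}
Given the earlier reports, the report of a block depends only on its own seeds and coin. So, conditioned on all reports, the blocks and the uncovered nodes remain independent. The seeds of a revealed block are fixed. Frozen blocks and uncovered nodes keep their original distributions. For a deferred block, the likelihood of its report lies in $[\eps,1]$ for every value of its seeds. Its conditional distribution therefore has density at most $1/\eps$ with respect to the original one.

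Fix $v$, and let $\cS$ be the set of revealed blocks that meet $S_v$. Then $\pi_v(\cS)\le\theta$. Indeed, this was checked by the last block in $\cS$, and it holds by assumption if $\cS$ is empty. By rule~1, at most one deferred block meets $S_v$. Hence $F_v=1$ has conditional probability at most $\theta/\eps$. A union bound gives $n\theta/\eps=\eps$.
\end{proof}

\subsection{The simulation}

Let $P$ be the distribution of the reports when the seeds come from $U$. When the seeds come from $\nu$, the reports have distribution $wP$, where $w$ is proportional to the conditional probability of success. By Lemma~\ref{lem:safe}, $\min w\ge(1-\eps)\max w$, so Lemma~\ref{lem:split} applies.

Each block draws provisional seeds from $U$, tosses its coin, and flags itself with probability $\eps$. We generate the reports in order. An unflagged block applies rules 1--3 to its provisional seeds and coin, and a flagged block draws its report from the remainder in Lemma~\ref{lem:split}. Finally, all unrevealed seeds are drawn jointly from $\nu$ conditioned on the reports. The resulting seeds have distribution exactly $\nu$.

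This description is sequential, but a typical block can predict its report locally. Call a block \emph{suspicious} if it is flagged, if its coin shows heads, or if some scope $S_v$ that meets it has a set $\cS$ with $\pi_v(\cS)>\theta$ at the provisional seeds.

\begin{lemma}\label{lem:predict}
If no block within two links of $B$, including $B$ itself, is suspicious, then $B$ reveals its provisional seeds.
\end{lemma}

\begin{proof}
Let $B'$ be $B$ or a block linked to $B$. The blocks linked to $B'$ are unflagged, so any seeds they reveal are their provisional ones. Since $B'$ is not suspicious, it follows the rules, and the condition in rule~2 fails for it. So $B'$ is not deferred. It follows that $B$ is neither frozen nor deferred.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lv}]
Each block checks the hypothesis of Lemma~\ref{lem:predict} in $O(t\log n)$ rounds. If it holds, the block makes its provisional seeds final. All other nodes, including the uncovered ones, collect the entire network and its provisional data. The one with the smallest identifier carries out the sequential procedure and distributes the results, which takes $O(n)$ rounds. By Lemma~\ref{lem:predict}, these results agree with the seeds that are already final. The nodes run the given algorithm on the final seeds as in Observation~\ref{obs:sync}, so the output has the required distribution.

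The global step is needed only if some node is uncovered or some block is suspicious. An uncovered node, a flag, and a head each occur with probability at most $n^{-c}$. For fixed $v$ and $\cS$, Markov's inequality gives $\Pr[\pi_v(\cS)>\theta]\le n^{-4c-5}/\theta=n^{-2c-2}$. There are at most $n2^k\le2n^{c+2}$ such pairs. So the global step is needed with probability at most $5n^{-c}$, and it contributes $O(1)$ to the expected running time.
\end{proof}

\end{document}
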